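\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Sequence entropy tuples and mean sensitivity]{A short proof that sequence entropy tuples and mean sensitive tuples coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Liu, Tu and Yu proved that, for an ergodic measure, sequence entropy tuples, mean sensitive tuples and sensitive in the mean tuples are the same. We give a short proof that uses only textbook ergodic theory. The main inclusion comes from approximating the conditional expectation on the Kronecker algebra weakly by powers of the transformation. No model of the Kronecker factor, disintegration of measures or combinatorial independence is needed. By a separate argument we also reprove the topological counterpart for minimal systems.
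\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,T)$ is a \emph{topological dynamical system} (\emph{t.d.s.}), that is, $T$ is a homeomorphism of a compact metric space $X$. It is \emph{minimal} if every orbit is dense. We write $\B_X$ for the Borel $\sigma$-algebra, $M(X,T)$ for the set of invariant Borel probability measures, and $M^e(X,T)$ for the set of ergodic ones.

\medskip

Local entropy theory, which grew out of Blanchard's entropy pairs \cite{B93}, looks for the points of $X$ that carry the complexity of the system. For Kushnirenko's sequence entropy \cite{Kus}, this was done by Huang, Li, Shao and Ye \cite{HLSY03} in the topological setting and by Huang, Maass and Ye \cite{HMY04} for a measure. Kerr and Li \cite{KL07,KL09} described the resulting tuples through independence, and introduced IT-tuples.

Mean sensitivity has local versions as well, due to Garc\'ia-Ramos \cite{G17}, Li and Yu \cite{LY21}, and Li, Ye and Yu \cite{LYY22}. The two local theories were compared by Li, Liu, Tu and Yu \cite{LLTY}. They obtained the following statement for almost one to one extensions of the maximal equicontinuous factor, and Liu, Xu and Zhang \cite{LXZb} later removed that restriction.

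\begin{thm}[\cite{LLTY,LXZb}]\label{thm:top}
Let $(X,T)$ be a minimal t.d.s.\ and $n\ge2$. Then every mean sensitive $n$-tuple is an IT-tuple.
\end{thm}

Our principal concern is the measure-theoretic setting, where Li and Yu \cite{LY21} raised the following problem.

\begin{ques}
Does mean sensitivity determine which tuples are sequence entropy tuples for a measure?
\end{ques}

The main theorem of \cite{LLTY} answers it. Let $SE_n^\mu$, $MS_n^\mu$ and $SM_n^\mu$ denote the sets of $\mu$-sequence entropy, $\mu$-mean sensitive and $\mu$-sensitive in the mean $n$-tuples.

\begin{thm}[\cite{LLTY}]\label{thm:main}
Let $(X,T)$ be a t.d.s., $\mu\in M^e(X,T)$ and $n\ge 2$. Then
\[
SE_n^\mu(X,T)=MS_n^\mu(X,T)=SM_n^\mu(X,T).
\]
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. The inclusion $MS_n^\mu\subset SM_n^\mu$ is immediate, so two inclusions remain. As in \cite{LLTY}, the first needs no ergodicity.

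\begin{thm}\label{thm:sm-se}
If $\mu\in M(X,T)$ and $n\ge2$, then $SM_n^\mu(X,T)\subset SE_n^\mu(X,T)$.
\end{thm}

\begin{thm}\label{thm:se-ms}
If $\mu\in M^e(X,T)$ and $n\ge2$, then $SE_n^\mu(X,T)\subset MS_n^\mu(X,T)$.
\end{thm}

The second can fail for a non-ergodic measure.

\begin{thm}[\cite{LLTY}]\label{thm:example}
There are a t.d.s.\ $(X,T)$ and $\mu\in M(X,T)$ such that $SE_n^\mu(X,T)\not\subset SM_n^\mu(X,T)$ for every $n\ge2$.
\end{thm}

We know of three earlier approaches to Theorem \ref{thm:se-ms}, which has been the harder half. The proof in \cite{LLTY} passes to an extension that maps continuously onto its Kronecker factor. It then constructs a continuous ergodic decomposition of the $n$-fold product measure, following Kra, Moreira, Richter and Robertson \cite{KMRR}. Garc\'ia-Ramos and Mu\~noz-L\'opez \cite{GM} independently treated pairs, for abelian groups, starting from the independence characterization of Kerr and Li \cite{KL09}. Liu, Xu and Zhang \cite{LXZa} extended Theorem \ref{thm:main} to amenable groups, using Mackey's model of the Kronecker factor and an ergodic decomposition built over it.

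We replace these tools by one classical fact: the conditional expectation $P$ on the Kronecker algebra is a weak limit of powers of $T$. If $U_1,\dots,U_n$ are neighbourhoods of the coordinates of a sequence entropy tuple and $\mu(A)>0$, then
\[
\int P1_{U_1}\cdots P1_{U_n}\,d\mu>\delta
\quad\text{and}\quad
\int P1_A\cdots P1_A\,d\mu>0,
\]
with $\delta>0$ independent of $A$. Exchanging the copies of $P$ for powers of $T$, one at a time, gives $\mu(\bigcap_iT^{-s_i}U_i)>\delta$ and $\mu(\bigcap_iT^{-s_i}A)>0$. The required points of $A$ are then $T^{s_1}z,\dots,T^{s_n}z$ for a typical point $z$ of the second intersection. This last step, choosing the points on one orbit, is taken from \cite{GM}. Our contribution is the direct way of finding the times $s_i$.

For Theorem \ref{thm:sm-se}, the proof in \cite{LLTY} quotes Yu's theorem \cite{Y19} that almost periodic functions are $\mu$-equicontinuous in the mean; see also Garc\'ia-Ramos and Marcus \cite{GMa}. We rely on the same phenomenon. However, only one set of positive measure is needed, and the maximal inequality provides it at once.

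Section \ref{sec:pre} contains the definitions and the classical facts that we use. Theorem \ref{thm:sm-se} is proved in Section \ref{sec:sm-se}, and Theorems \ref{thm:se-ms} and \ref{thm:example} in Section \ref{sec:se-ms}. Section \ref{sec:top}, which is independent of the rest, proves Theorem \ref{thm:top}. The appendix recalls the proof of Kushnirenko's criterion.

\section{Preliminaries}\label{sec:pre}

Let $\N=\{1,2,\dots\}$ and $\Z_+=\{0,1,\dots\}$. The \emph{upper density} of $F\subset\Z_+$ is
\[
\overline D(F)=\limsup_{m\to\infty}\frac1m\#(F\cap[0,m)),
\]
and we call it the \emph{density} when the limit exists. We denote $n$-fold products by $X^{(n)}$, $T^{(n)}$ and $\mu^{(n)}$, and the diagonal $\{(x,\dots,x):x\in X\}$ by $\Delta_n(X)$. For points $\mathbf y=(y_1,\dots,y_n)$ and sets $\mathbf U=(U_1,\dots,U_n)$, put
\[
N(\mathbf y,\mathbf U)=\{k\in\Z_+: T^ky_i\in U_i\text{ for }i=1,\dots,n\}.
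\]

Fix $\mu\in M(X,T)$. All partitions are finite and Borel. The \emph{sequence entropy} of a partition $\alpha$ along $S=\{s_1<s_2<\cdots\}\subset\Z_+$ is
\[
h^S_\mu(T,\alpha)=\limsup_{m\to\infty}\frac1m H_\mu\Big(\bigvee_{i=1}^mT^{-s_i}\alpha\Big),
\]
where $H_\mu$ is the Shannon entropy. A partition is \emph{admissible} for $(x_1,\dots,x_n)$ if no atom has all of $x_1,\dots,x_n$ in its closure.

\begin{defn}[\cite{HMY04,LY21,LLTY}]
Let $n\ge2$. A tuple $(x_1,\dots,x_n)\in X^{(n)}\setminus\Delta_n(X)$ belongs to
\begin{enumerate}
\item $SE_n^\mu(X,T)$ if every admissible partition $\alpha$ has $h_\mu^S(T,\alpha)>0$ for some $S$;
\item $MS_n^\mu(X,T)$ if for all open sets $U_i\ni x_i$ there is $\delta>0$ such that every $A\in\B_X$ with $\mu(A)>0$ contains $y_1,\dots,y_n$ with $\overline D(N(\mathbf y,\mathbf U))>\delta$;
\item $SM_n^\mu(X,T)$ if for all open sets $U_i\ni x_i$ there is $\delta>0$ such that every $A\in\B_X$ with $\mu(A)>0$ contains $y_1,\dots,y_n$ with $\frac1m\#(N(\mathbf y,\mathbf U)\cap[0,m))>\delta$ for some $m\in\N$.
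\end{enumerate}
\end{defn}

The coordinates $x_i$ need not be pairwise distinct, here or in any proof below.

Let $H_c$ be the space of \emph{almost periodic} functions, that is, of those $f\in L^2(\mu)$ for which $\{f\circ T^k:k\in\Z_+\}$ is precompact. Then $H_c=L^2(X,\K_\mu,\mu)$, where $\K_\mu=\{B\in\B_X:1_B\in H_c\}$ is the \emph{Kronecker algebra}. We write
\[
Pf=\mathbb E(f\mid\K_\mu).
\]
Besides Birkhoff's theorem, we use three textbook facts, valid for every invariant measure (see \cite{EFHN,Kr}). The first two form the Koopman--von Neumann decomposition, and the third is the maximal inequality.
\begin{enumerate}
\item[(F1)] $H_c$ is the closed linear span of the eigenfunctions of $T$.
\item[(F2)] If $f,g\in L^2(\mu)$, $Pf=0$ and $\ep>0$, then $|\int (f\circ T^k)\,g\,d\mu|<\ep$ for all $k$ in a set of density one.
\item[(F3)] If $0\le g\in L^1(\mu)$ and $\ep>0$, then $\mu\{\sup_m\frac1m\sum_{k=0}^{m-1}g\circ T^k>\ep\}\le\|g\|_1/\ep$.
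\end{enumerate}

Entropy enters only through Kushnirenko's criterion, which the earlier proofs also use. Its proof is recalled in Appendix \ref{app}.

\begin{lem}[\cite{Kus,HMY04}]\label{lem:kus}
A partition $\alpha$ satisfies $h_\mu^S(T,\alpha)=0$ for all $S$ if and only if $\alpha\subset\K_\mu$.
\end{lem}

\section{Proof of Theorem \ref{thm:sm-se}}\label{sec:sm-se}

\begin{proof}[Proof of Theorem \ref{thm:sm-se}]
Suppose that $(x_1,\dots,x_n)\notin\Delta_n(X)$ is not in $SE_n^\mu(X,T)$. By Lemma \ref{lem:kus} it has an admissible partition $\{B_1,\dots,B_l\}\subset\K_\mu$. Choose open sets $U_i\ni x_i$ such that each $B_j$ is disjoint from at least one of them, and put $f=\sum_j j\,1_{B_j}\in H_c$.

Let $\ep>0$. By (F1) there is a sum $p=e_1+\dots+e_r$ of Borel eigenfunctions, with eigenvalues $\lambda_1,\dots,\lambda_r$, such that $g=|f-p|$ has $\|g\|_1<\ep$. By (F3) there is a Borel set $A$ of positive measure such that
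\begin{equation}\label{eq:max}
\frac1m\sum_{k=0}^{m-1}g(T^ky)\le\ep\qquad(y\in A,\ m\in\N).
\end{equation}
After removing a null set, we have $e_j(T^ky)=\lambda_j^ke_j(y)$ for all $y\in A$, all $j$ and all $k\in\Z_+$. Since $\mathbb C^r$ is a countable union of small balls, we may shrink $A$, keeping $\mu(A)>0$, so that $\sum_j|e_j(y)-e_j(y')|\le\frac12$ for all $y,y'\in A$. As $|\lambda_j|=1$, this gives
\begin{equation}\label{eq:p}
|p(T^ky)-p(T^ky')|\le\tfrac12\qquad(y,y'\in A,\ k\in\Z_+).
\end{equation}

Take any $y_1,\dots,y_n\in A$. If $k\in N(\mathbf y,\mathbf U)$, then the points $T^ky_i$ do not all lie in one $B_j$, so the values of $f$ at two of them differ by at least $1$. By \eqref{eq:p}, this forces $\sum_ig(T^ky_i)\ge\frac12$. Hence, by \eqref{eq:max}, for every $m\in\N$,
\[
\frac1m\#\big(N(\mathbf y,\mathbf U)\cap[0,m)\big)\le\frac2m\sum_{i=1}^n\sum_{k=0}^{m-1}g(T^ky_i)\le2n\ep.
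\]
Since $\ep$ is arbitrary and $\mathbf U$ does not depend on it, $(x_1,\dots,x_n)\notin SM_n^\mu(X,T)$.
\end{proof}

\section{Proof of Theorem \ref{thm:se-ms}}\label{sec:se-ms}

We prove the theorem in Section \ref{sec:erg}, and show in Section \ref{sec:nonerg} that ergodicity cannot be dropped.

\subsection{Ergodic case}\label{sec:erg}

The first lemma is one half of \cite[Theorem 3.4]{HMY04}.

\begin{lem}\label{lem:pos}
If $(x_1,\dots,x_n)\in SE_n^\mu(X,T)$ and $U_i\ni x_i$ are open sets, then $\int\prod_{i=1}^nP1_{U_i}\,d\mu>0$.
\end{lem}

\begin{proof}
Shrinking the $U_i$, we may assume that $\bigcap_iU_i=\emptyset$. The set $C_i=\{P1_{U_i}=0\}$ lies in $\K_\mu$, so $\mu(C_i\cap U_i)=\int_{C_i}P1_{U_i}\,d\mu=0$. If the integral in the statement vanishes, then the sets $C_i\setminus U_i$ cover the complement of a null set $X_0$. Thus the sets $(C_i\cup X_0)\setminus U_i$ lie in $\K_\mu$ and cover $X$. Making them disjoint gives an admissible partition contained in $\K_\mu$, which contradicts Lemma \ref{lem:kus}.
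\end{proof}

The second lemma is the weak approximation of $P$ by powers of $T$. It is familiar from the Jacobs--de Leeuw--Glicksberg theory \cite{EFHN,Kr}, and we prove it in the form that we need.

\begin{lem}\label{lem:weak}
Let $f_1,f_2,g_1,g_2\colon X\to[0,1]$ be measurable and let $\ep>0$. Then there is $s\in\Z_+$ such that
\[
\Big|\int (f_j\circ T^s)\,g_j\,d\mu-\int (Pf_j)\,g_j\,d\mu\Big|<2\ep\qquad(j=1,2).
\]
\end{lem}

\begin{proof}
The orbit of $v=(Pf_1,Pf_2)$ in $L^2(\mu)\oplus L^2(\mu)$ is precompact. So there is $L$ such that for every $k\ge L$ some $l\in\{0,\dots,L\}$ satisfies
\[
\|v\circ T^{k-l}-v\|=\|v\circ T^k-v\circ T^l\|<\ep.
\]
Thus $\{s\in\Z_+:\|v\circ T^s-v\|<\ep\}$ has bounded gaps. By (F2) it contains an $s$ with $|\int((f_j-Pf_j)\circ T^s)\,g_j\,d\mu|<\ep$ for $j=1,2$. Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:se-ms}]
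Let $(x_1,\dots,x_n)\in SE_n^\mu(X,T)$ and let $U_i\ni x_i$ be open. By Lemma \ref{lem:pos} we can fix $\delta$ with $0<\delta<\int\prod_iP1_{U_i}\,d\mu$. Let $\mu(A)>0$. Since $P1_A\ge0$ has integral $\mu(A)$, we have
\[
\int\prod_{i=1}^nP1_{U_i}\,d\mu>\delta
\qquad\text{and}\qquad
\int\prod_{i=1}^nP1_A\,d\mu>0.
\]
For $i=1,\dots,n$ in turn, replace the $i$-th factors of these two products by $1_{U_i}\circ T^{s_i}$ and $1_A\circ T^{s_i}$, choosing $s_i$ so that both strict inequalities persist. This is possible by Lemma \ref{lem:weak}, with $f_1=1_{U_i}$, $f_2=1_A$, and $g_1,g_2$ the products of the other $n-1$ factors in their current form. After $n$ steps, the sets
\[
E=\bigcap_{i=1}^nT^{-s_i}U_i\qquad\text{and}\qquad A'=\bigcap_{i=1}^nT^{-s_i}A
\]
satisfy $\mu(E)>\delta$ and $\mu(A')>0$.

By ergodicity and Birkhoff's theorem, there is $z\in A'$ whose set of visit times to $E$ has density $\mu(E)$. The points $y_i=T^{s_i}z$ lie in $A$, and
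\[
N(\mathbf y,\mathbf U)=\{k\in\Z_+:T^kz\in E\}
\]
has density greater than $\delta$. Hence $(x_1,\dots,x_n)\in MS_n^\mu(X,T)$.
\end{proof}

For ergodic $\mu$ we now have $SE_n^\mu\subset MS_n^\mu\subset SM_n^\mu\subset SE_n^\mu$, and Theorem \ref{thm:main} is proved.

\subsection{Non-ergodic case}\label{sec:nonerg}

As in \cite{LLTY}, we average two ergodic measures.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $T$ be the shift on $X=\{0,1\}^{\Z}$. Let $\mu_1$ be the $(\frac12,\frac12)$-Bernoulli measure, $\mu_2$ the point mass at a fixed point $o$, and $\mu=\frac12(\mu_1+\mu_2)$. Taking $A=\{o\}$ and neighbourhoods with $\bigcap_iU_i=\emptyset$ shows that $SM_n^\mu(X,T)=\emptyset$.

Now let $\alpha$ be admissible for a tuple outside $\Delta_n(X)$. Each atom misses a nonempty open set, so no atom has full $\mu_1$-measure. Since $\mu_1$ is mixing, $\K_{\mu_1}$ is trivial, and Lemma \ref{lem:kus} gives $S$ with $h^S_{\mu_1}(T,\alpha)>0$. By concavity of entropy, $h^S_\mu(T,\alpha)\ge\frac12h^S_{\mu_1}(T,\alpha)>0$. Therefore $SE_n^\mu(X,T)=X^{(n)}\setminus\Delta_n(X)$.
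\end{proof}

\section{Topological mean sensitive tuples and IT-tuples}\label{sec:top}

We turn to Theorem \ref{thm:top}, beginning with the two notions in its statement.

\begin{defn}[\cite{LYY22,KL07}]
A tuple $(x_1,\dots,x_n)\in X^{(n)}\setminus\Delta_n(X)$ is
\begin{enumerate}
\item \emph{mean sensitive} if for all open sets $U_i\ni x_i$ there is $\delta>0$ such that every nonempty open set contains $y_1,\dots,y_n$ with $\overline D(N(\mathbf y,\mathbf U))>\delta$;
\item an \emph{IT-tuple} if for all open sets $U_i\ni x_i$ there are $k_1<k_2<\cdots$ in $\Z_+$ such that $\bigcap_{j=1}^mT^{-k_j}U_{\sigma(j)}\ne\emptyset$ for all $m\in\N$ and $\sigma\in\{1,\dots,n\}^m$.
\end{enumerate}
\end{defn}

Let $(X,T)$ be minimal and let $\pi\colon X\to Z$ be the map to its maximal equicontinuous factor. This factor is a minimal rotation $z\mapsto z+\theta$ of a compact abelian group, which has an invariant metric $d_Z$ and Haar probability measure $\nu$. Factor maps of minimal systems are semi-open, so $O^*=\operatorname{int}\pi(O)$ is nonempty for every nonempty open $O\subset X$.

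The next lemma lifts hitting times from $Z$ to $X$. The first paragraph of its proof is McMahon's argument \cite{Mc}.

\begin{lem}\label{lem:lift}
Let $r\ge2$ and let $O_j,V_j\subset X$, $1\le j\le r$, be nonempty open sets. Suppose that some $t\in Z$ satisfies $(O_j^*+t)\cap\pi(V_j)\ne\emptyset$ for all $j$. Then there are arbitrarily large $k\in\N$ such that $O_j\cap T^{-k}V_j\ne\emptyset$ for all $j$.
\end{lem}

\begin{proof}
Let $L$ be the closure of $\bigcup_{k\in\Z}(T^{(r)})^k(\prod_jO_j)$, and put $L_x=\{y\in X^{(r-1)}:(x,y)\in L\}$. Fix $\mu\in M(X,T)$, which has full support by minimality, and let $\rho=\mu^{(r-1)}$. If $x_m\to x$, then $1_{L_{x_m}\setminus L_x}\to0$ pointwise because $L$ is closed, so $\rho(L_{x_m}\setminus L_x)\to0$. The invariant function $x\mapsto\rho(L_x)$ is therefore upper semicontinuous, and hence constant by minimality. It follows that $\rho(L_{x_m}\triangle L_x)=2\rho(L_{x_m}\setminus L_x)\to0$. Thus $x\mapsto1_{L_x}\in L^1(\rho)$ is continuous and intertwines $T$ with an isometry. Its image is an equicontinuous factor, so this map is constant on the fibres of $\pi$.

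If $\pi(x)\in O_1^*$, the closed set $L_x$ consequently contains almost all of $O_2\times\dots\times O_r$, and hence all of it. So in the inclusion $\prod_jO_j\subset L$ we may replace $O_1$ by the open set $\pi^{-1}(O_1^*)$. Doing the same in each coordinate in turn gives $\prod_j\pi^{-1}(O_j^*)\subset L$.

The hypothesis on $t$ is an open condition, so we may take $t=q\theta$ with $q\in\Z$. Then $\prod_jV_j$ meets $(T^{(r)})^qL=L$. By the definition of $L$, the open set $E=\prod_j(O_j\cap T^{-k}V_j)$ is nonempty for some $k\in\Z$. Poincar\'e recurrence for $\mu^{(r)}$ gives arbitrarily large $l$ with $E\cap(T^{(r)})^{-l}E\ne\emptyset$, and each such $k+l$ has the required property.
\end{proof}

The first step of the following proof is from \cite{LLTY}. Building independence sets from small translates of a set of positive Haar measure is an idea of \cite{FGJO,HLSY21}.

\begin{proof}[Proof of Theorem \ref{thm:top}]
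Let $(x_1,\dots,x_n)$ be mean sensitive, let $U_i\ni x_i$ be open, and let $\delta$ be as in the definition. Put $W=\bigcap_i\overline{\pi(U_i)}$. Given $\eta>0$, choose $y_1,\dots,y_n$ whose images under $\pi$ are within $\eta$ of each other and which satisfy $\overline D(N(\mathbf y,\mathbf U))>\delta$. For $k\in N(\mathbf y,\mathbf U)$, the point $\pi(y_1)+k\theta$ lies in the closed set
\[
W_\eta=\{z\in Z:d_Z(z,\pi(U_i))\le\eta\text{ for all }i\}.
\]
Unique ergodicity of the rotation gives $\nu(W_\eta)\ge\delta$. Letting $\eta\to0$, we get $\nu(W)\ge\delta$.

Call a finite family $(O_a)_a$ of open subsets of $X$ \emph{good} if there are $w_a\in O_a$ with $\nu(\bigcap_a(W-\pi(w_a)))>0$. The family $\{X\}$ is good, and the members of a good family are nonempty. By induction, it suffices to show that if $(O_a)_a$ is good, then $(O_a\cap T^{-k}U_i)_{a,i}$ is good for arbitrarily large $k$.

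Translation is continuous in $L^1(\nu)$. So we may shrink each $O_a$ around $w_a$ until
\begin{equation}\label{eq:good}
\nu\Big(\bigcap_{a}\bigcap_{i=1}^n(W-z_{a,i})\Big)>0\qquad\text{for all choices of }z_{a,i}\in\pi(O_a).
\end{equation}
Pick $z_a\in O_a^*$. By \eqref{eq:good} there is $t$ with $z_a+t\in W$ for all $a$. Each open set $O_a^*+t$ then meets each $\pi(U_i)$. Lemma \ref{lem:lift}, applied to the pairs $(O_a,U_i)$, gives arbitrarily large $k$ for which all the sets $O_a\cap T^{-k}U_i$ are nonempty. By \eqref{eq:good} they form a good family.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:kus}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:kus}]
For a partition $\beta$, write $d_\beta(f)=\|f-\mathbb E(f\mid\beta)\|_2$. If $u=\mathbb E(1_B\mid\beta)$, then $d_\beta(1_B)^2=\int u(1-u)\,d\mu$. The inequalities $u(1-u)\le-u\log u\le\sqrt{u(1-u)}$ on $[0,1]$ and Cauchy--Schwarz therefore give
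\[
\sum_{B\in\alpha}d_\beta(1_B\circ T^k)^2\le H_\mu(T^{-k}\alpha\mid\beta)\le\sum_{B\in\alpha}d_\beta(1_B\circ T^k).
\]
A bounded set $F\subset L^2(\mu)$ is precompact if and only if $\inf_\beta\sup_{f\in F}d_\beta(f)=0$, because simple functions are dense and the $\beta$-measurable functions form a finite-dimensional space. Hence $\alpha\subset\K_\mu$ if and only if for every $\ep>0$ there is a partition $\beta$ with
\begin{equation}\label{eq:beta}
H_\mu(T^{-k}\alpha\mid\beta)<\ep\qquad\text{for all }k\in\Z_+.
\end{equation}

If this condition holds, then $H_\mu(\bigvee_{i=1}^mT^{-s_i}\alpha)\le H_\mu(\beta)+m\ep$, so $h_\mu^S(T,\alpha)=0$ for every $S$. Otherwise there is $\ep>0$ for which no $\beta$ satisfies \eqref{eq:beta}. Put $s_1=0$ and choose $s_{m+1}$ inductively so that
\[
H_\mu\Big(T^{-s_{m+1}}\alpha\,\Big|\,\bigvee_{k=0}^{s_m}T^{-k}\alpha\Big)\ge\ep.
\]
Necessarily $s_{m+1}>s_m$, and the chain rule gives $h_\mu^S(T,\alpha)\ge\ep$.
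\end{proof}

\end{document}
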